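\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\un}{\underline{\nu}}
\newcommand{\dol}{\overline{\partial}}
\newcommand{\tb}{\overline{\theta}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title[Hodge structures from first-order rigidity]{Hodge structures on conformal blocks\\ from first-order rigidity}
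\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Godfard's theorem that every complex modular, genus $0$ modular, ribbon or braided functor carries a complex Hodge structure, unique up to shifts. The semisimplicity of conformal blocks is proved along the way. The proof rests on one linear statement: closed $1$-forms compatible with gluing have primitives compatible with gluing. The Hodge decomposition is read off from the eigenspaces of such a primitive.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{G1} and its companion \cite{G2}, Godfard showed that the flat bundles attached to a modular functor carry variations of Hodge structure that respect gluing, and that these are essentially unique. This article gives a shorter proof of that theorem, in the same generality. From those two papers we assume only the definitions.

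\subsection{Modular functors and Hodge structures}

A modular functor with set of colors $\Lambda$ consists of flat bundles $\V_g(\ul)$, for $\ul\in\Lambda^n$, over compactified moduli stacks of curves. They are called conformal blocks. Along each boundary divisor, a block is identified with a sum of tensor products of smaller blocks and their duals. Genus $0$ modular, ribbon and braided functors are variants that involve only rational curves. We use the word \emph{functor} for any of these four structures over $\C$.

A complex Hodge structure on a functor is a polarizable complex variation of Hodge structure on every block, such that the identifications above preserve bidegrees. Given one, and a map $\delta:\Lambda\to\Q^2$ vanishing on the trivial color, we get another by translating the bidegrees of $\V_g(\ul)$ by $\sum_i\delta(\lambda_i)$. This operation is called a shift.

\subsection{Existence and uniqueness}

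\begin{theorem*}[Godfard; Theorem \ref{main}]
Every complex modular, genus $0$ modular, ribbon or braided functor has a complex Hodge structure with any prescribed weight function. Any two of its complex Hodge structures differ by a shift.
\end{theorem*}

The statement implies that conformal blocks are semisimple. We prove this too.

\subsection{Outline of the proof}

Choose on each block $E$ a differential form with values in $\End E$. We call the family \emph{compatible} if the structure isomorphisms respect it, with the Leibniz rule on tensor products. The central statement is the following.

\begin{theorem*}[First-order rigidity; Theorem \ref{rigidity}]
A compatible family of flat endomorphisms acts on $\V_g(\ul)$ by scalars of the form $\sum_i\delta(\lambda_i)$. A compatible family of closed $1$-forms has a compatible family of primitives.
\end{theorem*}

In genus $0$ this comes from the vanishing of the Davydov--Yetter groups $H^2$ and $H^3$. The one-holed torus needs a short Schur-type lemma. All other surfaces follow because their curve graphs are connected.

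An exact harmonic form is zero, so \emph{compatible families of harmonic $1$-forms vanish}. The main theorem now takes three steps.
\begin{enumerate}
\item Any flat connection is canonically $D+\eta$ with $D$ semisimple, and $\eta$ vanishes if its harmonic part does. On a functor these harmonic parts are compatible. So the blocks are semisimple.
\item A pluriharmonic metric gives $\nabla=\partial+\dol+\theta+\tb$, and the forms $\theta-\tb$ are closed and compatible. Let $N$ be a compatible solution of
\[
\nabla N=\theta-\tb .
\]
The generalized eigenspaces of $N$ give the Hodge decomposition.
\item For any Hodge structure, multiplication by $p$ on $E^{p,q}$ solves the same equation. Two solutions differ by flat endomorphisms, hence by a shift.
\end{enumerate}

\subsection{Relation to earlier work}

The idea of combining Ocneanu rigidity with harmonic bundles on twisted moduli stacks is Godfard's. In \cite{G1} he passes to Higgs bundles, rescales the Higgs field, and returns to a continuous family of functors. He trivializes the resulting family of categories by studying orbits in the variety of associators. He then lifts the trivialization through a full faithfulness theorem, which rests on the decomposition moves of \cite{BK} and the curve operators of \cite{AU}. Semisimplicity is obtained in \cite{G2} from a second family of functors.

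Here no family has to be constructed or trivialized. We use neither the existence of Hermitian--Yang--Mills metrics on stable Higgs bundles nor the continuity of Simpson's correspondence. The variety of associators, full faithfulness, curve operators and the invertibility of the $S$-matrix are not needed either. Besides the standard dictionary of \cite{BK} and the connectivity of curve graphs, we quote Theorems \ref{EP}, \ref{ENO} and \ref{CS}. All three also enter the earlier proof.

Several ingredients have known sources. That functors have no first-order deformations follows from \cite{G1}; Godfard applies this to compatible harmonic forms in \cite{G3}, for a different purpose. What we add to that statement is a direct proof. Its genus $1$ step replaces, to first order, the theorem of Andersen and Ueno \cite{AU}. Averaging over the braiding, and making degrees rational by a $\Q$-linear projection, are devices from \cite{G1}. The decomposition $D+\eta$ comes from Simpson \cite[\S3]{S1}, following Goldman and Millson \cite{GM}, and is also the starting point of \cite{G2}. Finally, $\theta-\tb$ is, up to a constant, the derivative of the circle action on flat connections. The link between its fixed points and Hodge structures is due to Hitchin, Corlette and Simpson \cite{H,C2,S1}.

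\subsection{Organization of the paper}

Sections \ref{secfunctors} and \ref{sechodge} contain the definitions and the statement. First-order rigidity is proved in Section \ref{secrigidity}. Section \ref{secharmonic} concerns flat bundles on a single stack, and Section \ref{secproof} concludes.

\section{Modular functors}\label{secfunctors}

\subsection{Geometric definition}

We follow \cite[\S2]{G1} and \cite[\S2]{G2}. Let $\Lambda$ be a finite set with an involution $\dagger$ and a distinguished fixed element $0$. For $(g,n)\ne(0,0),(0,1),(1,0)$, let $X_{g,n}$ be the moduli stack of twisted curves used there; its level is fixed and omitted from the notation. It is a finite gerbe over a root stack of $\overline{\mathcal M}_{g,n}$, except that $X_{0,2}$ is a finite gerbe over a point. Thus it is a connected, smooth and proper Deligne--Mumford stack with projective coarse space.

A \emph{modular functor} is a collection of flat bundles $(\V_g(\ul),\nabla)$ on the $X_{g,n}$, with $L_\mu:=\V_0(\mu,\mu^\dagger)\ne0$, together with flat \emph{structure isomorphisms}. After pullback along the gluing and forgetful maps, these read
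\begin{align*}
\V_{g+g'}(\ul,\un)&\simeq\textstyle\bigoplus_\mu \V_g(\ul,\mu)\otimes\V_{g'}(\mu^\dagger,\un)\otimes L_\mu^\vee,\\
\V_{g+1}(\ul)&\simeq\textstyle\bigoplus_\mu \V_g(\ul,\mu,\mu^\dagger)\otimes L_\mu^\vee,\\
\V_g(\ul,0)&\simeq\V_g(\ul),\qquad L_0\simeq\C .
\end{align*}
Those in the last line are the vacuum isomorphisms. There are also isomorphisms for permutations of the marked points. All are required to be compatible with one another; in particular gluing is associative and symmetric.\footnote{The dual on $L_\mu$ is as in the topological definition of \cite{G1} and the geometric definition of \cite{G2}.} A \emph{genus $0$ modular functor} is the same data for $g=0$ only.

A \emph{ribbon} or \emph{braided functor} has blocks $\V(\mu;\ul)$ with one output and $n\ge1$ inputs. They live on stacks of the same kind, with coarse space $\overline M_{0,n+1}$ (a point for $n\le2$). The inputs are framed in the ribbon case and unframed in the braided case. The structure isomorphisms are permutations of inputs and
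\[
\V(\kappa;\ul,\un)\simeq\textstyle\bigoplus_\mu\V(\kappa;\ul,\mu)\otimes\V(\mu;\un),\qquad
\V(\mu;\ul,0)\simeq\V(\mu;\ul),\qquad \V(\mu;\mu)\simeq\C .
\]
Each $\lambda$ is required to have a unique $\lambda^\dagger$ with $\V(0;\lambda,\lambda^\dagger)\neq0$. A genus $0$ modular functor gives a ribbon functor by $\V(\mu;\ul)=\V_0(\mu^\dagger,\ul)\otimes L_\mu^\vee$.

\begin{definition}
A \emph{family of $k$-forms} on a functor is the choice, for each block $E$, of a smooth $k$-form with values in $\End E$. We extend it to pullbacks and direct sums in the obvious way, to tensor products by $\alpha\otimes1+1\otimes\alpha'$, to duals by $-\alpha^{t}$, and to the unit bundle $\C$ by $0$. The family is \emph{compatible} if every structure isomorphism matches the forms on its two sides.
\end{definition}

For example, let $\delta:\Lambda\to\C$ satisfy $\delta(0)=0$. The scalars $\sum_i\delta(\lambda_i)$ on $\V_g(\ul)$, or $\sum_i\delta(\lambda_i)-\delta(\mu)$ on $\V(\mu;\ul)$, form a compatible family. We denote it by $[\delta]$.

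\subsection{Topological description}\label{subtop}

We use the standard dictionary of \cite[Chapters 5 and 6]{BK}. The fundamental groupoid of $X_{g,n}$ is a quotient of the centrally extended groupoid of oriented surfaces of genus $g$ with $n$ boundary circles. Gluing maps correspond to gluing circles, and forgetful maps to capping them. For braided functors the surfaces are disks with round holes, and the morphisms are braids.

A functor therefore assigns to each colored surface $\Sigma$ a vector space $\V(\Sigma)$, a fiber of the corresponding block. An oriented simple closed curve splits $\V(\Sigma)$ into summands indexed by the color on that curve. Boundary twists (at the inputs, for ribbon functors) and the central extension act by scalars. A cylinder has the line $L_\mu$ as its space if its colors are $\mu,\mu^\dagger$, and $0$ otherwise. Gluing a cylinder onto $\Sigma$ induces a scalar automorphism $A$ of $\V(\Sigma)$, since associativity for two cylinders makes $A^2$ proportional to $A$.

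\subsection{The associated fusion category}

Let $\Delta_n$ be a disk with $n$ holes along its horizontal diameter. The holes are the inputs and the outer circle is the output. A functor defines a semisimple braided category $\Cat$, with simple objects $\Lambda$ and unit $\one=0$, by
\[
\Hom(\mu,\lambda_1\otimes\dots\otimes\lambda_n)=\V(\Delta_n,\mu;\ul).
\]
Gluing of disks is composition, and the braiding is the half-turn of $\Delta_2$; see \cite[\S5.3]{BK}. The next theorem shows that $\Cat$ is a fusion category.

\begin{theorem}[Etingof--Penneys {\cite[Theorem 1.1]{EP}}]\label{EP}
Consider a semisimple braided $\C$-linear category with finitely many simple objects and simple unit. If for each simple $X$ the unit is a summand of some $Y\otimes X$, then the category is rigid.
\end{theorem}

Let $C^n=\prod_{\mu,\ul}\End\V(\Delta_n,\mu;\ul)$. This is the space of natural endomorphisms of $X_1\otimes\dots\otimes X_n$. With associators suppressed, the Davydov--Yetter differential $\dd:C^n\to C^{n+1}$ is
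\[
(\dd\tau)_{X_0,\dots,X_n}=1\otimes\tau_{X_1,\dots,X_n}+\sum_{i=1}^n(-1)^i\tau_{X_0,\dots,X_{i-1}\otimes X_i,\dots,X_n}-(-1)^{n}\tau_{X_0,\dots,X_{n-1}}\otimes1 .
\]

\begin{theorem}[Ocneanu rigidity {\cite[Theorem 2.27]{ENO}}]\label{ENO}
For a fusion category over $\C$, the complex $(C^\bullet,\dd)$ has $H^2=H^3=0$.
\end{theorem}

\section{Hodge structures on modular functors}\label{sechodge}

\begin{definition}
A \emph{complex variation of Hodge structure} (CVHS) of weight $m\in\Q$ on a flat bundle $(E,\nabla)$ is a smooth decomposition $E=\bigoplus_{p\in\Q}E^p$, where $E^p$ is given bidegree $(p,m-p)$, with two properties.
\begin{enumerate}
\item Transversality: $\nabla E^p\subset (E^{p-1}\otimes\Omega^{1,0})\oplus (E^p\otimes\Omega^1)\oplus (E^{p+1}\otimes\Omega^{0,1})$.
\item Polarizability: some flat Hermitian form makes the $E^p$ orthogonal and is definite on each, with signs on $E^p$ and $E^{p+j}$ differing by $(-1)^j$ for $j\in\Z$.
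\end{enumerate}
\end{definition}

\begin{definition}
A \emph{complex Hodge structure} on a functor is a CVHS on each block such that the structure isomorphisms preserve bidegrees. Here bidegrees add in tensor products and change sign in duals, and $\C$ has bidegree $(0,0)$.

A \emph{weight function} is a compatible family of rational scalars. For $\delta,\delta':\Lambda\to\Q$ vanishing at $0$, the \emph{shift} by $(\delta,\delta')$ adds $([\delta],[\delta'])$ to all bidegrees.
\end{definition}

These are the definitions of \cite[\S3]{G1}. (No condition is put there on $\V(\mu;\mu)$, but gluing this line to itself forces bidegree $(0,0)$.)

\begin{theorem}[Existence and uniqueness]\label{main}
Let $\V$ be a functor of any of the four kinds. Its blocks are semisimple. Every weight function is realized by a complex Hodge structure on $\V$, and any two complex Hodge structures on $\V$ differ by a shift.
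\end{theorem}

\section{First-order rigidity}\label{secrigidity}

\begin{theorem}\label{rigidity}
Let $\V$ be a functor.
\begin{enumerate}
\item[(a)] Every compatible family of flat endomorphisms equals $[\delta]$ for some $\delta:\Lambda\to\C$ with $\delta(0)=0$.
\item[(b)] For every compatible family $\omega$ of $\nabla$-closed $1$-forms, there is a compatible family $N$ of smooth endomorphisms with $\nabla N=\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
The family gives an element $\tau\in C^2$. Computing its value on $\Delta_3$ from the two bracketings shows $\dd\tau=0$. By Theorem \ref{ENO}, $\tau=\dd\delta$ for some $\delta\in C^1=\C^\Lambda$, and the vacuum isomorphisms give $\delta(0)=0$. After subtracting $[\delta]$, the family vanishes on every $\V(\mu;\lambda,\nu)$. In the two modular cases it then vanishes on $L_\mu\simeq\V(0;\mu,\mu^\dagger)$, hence on every $\V_0(\mu^\dagger,\lambda,\nu)$. By a pants decomposition it vanishes on one fiber of each remaining block. Being flat, it is zero.
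\end{proof}

The rest of this section proves (b).

\subsection{Spaces of primitives}

Since $\omega$ is closed, the equation $\nabla N=\omega$ has exactly one local solution with a given value at a given point. So the local solutions form a local system of affine spaces. As in Section \ref{subtop}, its fibers give an affine space $P(\Sigma)$ over $\End\V(\Sigma)$ for each colored surface. Homeomorphisms act on these spaces. Boundary twists and the central extension act trivially, because they come from gerbe automorphisms acting by scalars.

Since $\omega$ is compatible, the structure isomorphisms carry solutions to solutions. Hence capping a circle of color $0$ does not change $P$, and there are associative, equivariant gluing maps. For example, along a separating curve, points $N'_\mu,N''_\mu$ for the two sides and scalars $N_{L_\mu}$ glue to a point
\[
\textstyle\bigoplus_\mu\,(N'_\mu+N''_\mu-N_{L_\mu})\in P(\Sigma).
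\]
The linear part of this map is the corresponding operation on endomorphisms.

A global solution is a point of $P(\Sigma)$ fixed by monodromy. \emph{So we must choose a point in each $P(\Sigma)$, consistently with homeomorphisms, gluing and vacuum.}

\subsection{Braided and ribbon functors}

The stacks of $\Delta_1$ and $\Delta_2$ have dimension $0$, so there $\omega=0$ and $P=\End\V$. We take $N=0$ on $\Delta_1$. A choice on $\Delta_2$ is an element $\tau\in C^2$. Each bracketing $t$ of $n$ letters cuts $\Delta_n$ into copies of $\Delta_2$, and so gives a point $N_t(\tau)\in P(\Delta_n)$ for every coloring. Put $z=N_{1(23)}(0)-N_{(12)3}(0)\in C^3$. Then
\[
N_{1(23)}(\tau)-N_{(12)3}(\tau)=z+\dd\tau .
\]
The five bracketings of four letters form a pentagon. The successive differences of the $N_t(0)$ around it are the five terms of $\dd z$, so $\dd z=0$. By Theorem \ref{ENO}, the affine space
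\[
\mathcal A=\{\tau\in C^2\mid N_{1(23)}(\tau)=N_{(12)3}(\tau)\}
\]
is nonempty.

The half-turn of disks commutes with gluing and reverses bracketings, so it preserves $\mathcal A$. It has finite order on $C^2$, since the stack of $\Delta_2$ has finite fundamental group. By averaging we find $\tau\in\mathcal A$ that commutes with the braiding.

Now color the inputs of $\Delta_3$ by $\lambda,0,\nu$ and cap the middle one. The equation defining $\mathcal A$ becomes $\tau_{\lambda,\nu}+\tau_{0,\nu}=\tau_{\lambda,\nu}+\tau_{\lambda,0}$. So the scalars $\tau_{\lambda,0}$ and $\tau_{0,\nu}$ all have one common value. Subtracting this constant from $\tau$, we may assume that they vanish.

Any two bracketings are related by elementary reassociations, so $N:=N_t(\tau)$ does not depend on $t$. It is therefore consistent with gluing, and with vacuum because $\tau_{\lambda,0}=\tau_{0,\nu}=0$. To see that it is preserved by the braiding of inputs $i$ and $i+1$, choose a bracketing that groups them together. These braidings generate all morphisms, together with the input twists in the ribbon case. This proves (b) for braided and ribbon functors.

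\subsection{Genus \texorpdfstring{$0$}{0} modular functors}

Let $N(\mu;\ul)$ be the points just found for the associated ribbon functor. For a sphere with colors $\ul$, add an output of color $0$ and use the vacuum isomorphism to set
\[
N(\ul):=N(0;\ul).
\]
This is consistent with vacuum. It is also consistent with homeomorphisms, since each can be isotoped to fix a small disk. Let a curve separate the colors $\ul$ from the colors $\un$, and place the added output on the side of $\ul$. Gluing of disks gives
\[
N(\ul,\un)=\textstyle\bigoplus_\mu\big(N(\ul,\mu)+N(\mu;\un)\big).
\]
When $\ul$ is the single color $\mu^\dagger$, this reads $N(\mu^\dagger,\un)=N_{L_\mu}+N(\mu;\un)$, where $N_{L_\mu}=N(\mu^\dagger,\mu)$. Substituting back,
\[
N(\ul,\un)=\textstyle\bigoplus_\mu\big(N(\ul,\mu)+N(\mu^\dagger,\un)-N_{L_\mu}\big),
\]
which is the required gluing rule. This proves (b) in genus $0$.

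\subsection{The one-holed torus}

From now on $\V$ is a modular functor. By a curve we mean a simple closed curve that bounds no disk and is not parallel to the boundary. If $N$ is already defined on the pieces obtained by cutting $\Sigma$ along a curve $c$, gluing gives a point $N_c\in P(\Sigma)$. If moreover $N$ is consistent on the pieces, then
\begin{equation}\label{curves}
f(N_c)=N_{f(c)}\ \text{ for a homeomorphism } f,\qquad N_c=N_{c'}\ \text{ if } c\cap c'=\emptyset .
\end{equation}
The second equality holds because both sides are obtained by gluing along $c\cup c'$. We must show that $N_c$ is independent of $c$. A one-holed torus has no two disjoint non-isotopic curves, so we embed it in a torus with two holes.

Let $S$ be $\R^2/\Z^2$ with small holes at $(\frac13,\frac13)$ and $(\frac23,\frac23)$, colored $x$ and $y$. Let $a,a'$ be the horizontal circles at heights $0,\frac12$, and $b,b'$ the vertical circles at abscissas $0,\frac12$. Let $f_a$ push the second hole once around the torus to the right, and let $f_b$ push it once upward. Up to isotopy,
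\begin{equation}\label{push}
f_a\text{ fixes $a$ pointwise and sends $b'$ to $b$},\qquad f_b\text{ fixes $b$ pointwise and sends $a'$ to $a$}.
\end{equation}
Remove from $S$ a thin pair of pants around the two holes and the diagonal segment between them. What remains is a one-holed torus $T$ containing $a$ and $b$. For $Z$ in $\Cat$ put
\[
F(Z)=\textstyle\bigoplus_\lambda\V(T,\lambda)\otimes\Hom(\lambda,Z),\qquad\text{so that}\quad \V(S,x,y)=F(x\otimes y).
\]
The algebra $R=\prod_\lambda\End\V(T,\lambda)$ acts on $F(Z)$, naturally in $Z$.

\begin{lemma}\label{schur}
An element of $R$ that commutes with $f_a$ and $f_b$ on every $\V(S,x,y)$ is a scalar.
\end{lemma}

\begin{proof}
Let $R_a,R_b\subset R$ be the commutants of $f_a$ and $f_b$. Cutting along $b$, and trivializing the lines $L_\mu$, gives
\[
F=\textstyle\bigoplus_\mu F_\mu,\qquad F_\mu(Z)\simeq\Hom(\one,\mu^\dagger\otimes Z\otimes\mu).
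\]
In particular $\dim F(\one)=|\Lambda|$. Let $v$ span the line $F_0(\one)$. We claim that
\begin{equation}\label{evaluation}
R_a\to F(\one),\quad\psi\mapsto\psi v,\qquad\text{is injective.}
\end{equation}

Suppose $\psi v=0$. By naturality $\psi$ kills $F_0(Z)=\Hom(\one,Z)$ for all $Z$. So it kills the summand of $\V(S,x,y)$ where $b$ has color $0$. As it commutes with $f_a$, it also kills the summand where $b'$ has color $0$. In $F_\mu(x\otimes y)=\Hom(\one,\mu^\dagger\otimes x\otimes y\otimes\mu)$, the curve $b'$ separates the first two factors from the last two. Taking $x=\mu$ and $y=\mu^\dagger$, we see that $\psi$ kills $e\otimes e$, where $e:\one\to\mu^\dagger\otimes\mu$ is nonzero. By rigidity $e$ is a coevaluation, so every element of $F_\mu(Z)$ has the form $(1\otimes u\otimes1)\circ(e\otimes e)$ with $u:\mu\otimes\mu^\dagger\to Z$. By naturality $\psi=0$, which proves \eqref{evaluation}.

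The $|\Lambda|$ projectors onto the colors of $a$ are linearly independent, and lie in $R_a$ by \eqref{push}. By \eqref{evaluation} they span $R_a$. In the same way, $R_b$ is spanned by the projectors onto the colors of $b$. So an element $\varphi\in R_a\cap R_b$ satisfies $\varphi v=\kappa v$ for some $\kappa\in\C$. Applying \eqref{evaluation} to $\varphi-\kappa$ gives $\varphi=\kappa$.
\end{proof}

Let $\varphi=N_a-N_b\in R$, computed on $T$. By consistency in genus $0$, it acts on $\V(S,x,y)$ as the difference $N_a-N_b$ computed on $S$. There \eqref{curves} and \eqref{push} give
\[
f_a(N_a)=N_a,\qquad f_a(N_b)=f_a(N_{b'})=N_b ,
\]
and likewise for $f_b$. By Lemma \ref{schur}, $\varphi$ is a scalar. A quarter-turn of $T$ exchanges the unoriented curves $a$ and $b$, so it conjugates $\varphi$ to $-\varphi$. Hence $\varphi=0$.

Any two curves of $T$ that meet once are the image of $a,b$ under a homeomorphism, and such pairs connect all curves of $T$ (they are the edges of the Farey graph). So $N_c$ is independent of $c$, and we take it as our point of $P(T)$.

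\subsection{Higher genus}

We induct on $3g-3+n$. Let $\Sigma$ have $g\ge1$ and $3g-3+n\ge2$. Then $N_c$ is defined for every curve $c$. Any two curves are joined by a sequence in which consecutive curves are disjoint \cite[Theorem 4.3]{FM}. By \eqref{curves}, $N_c$ is independent of $c$. This point is consistent with homeomorphisms and with gluing along any curve; gluing a cylinder imposes no condition. Finally, consistency with vacuum follows by induction on $g$, by cutting along a nonseparating curve. This proves Theorem \ref{rigidity}. \qed

\section{Harmonic bundles}\label{secharmonic}

In this section $X$ is a connected, smooth and proper Deligne--Mumford stack with projective coarse space. Pullbacks are along algebraic maps between such stacks.

\subsection{Pluriharmonic metrics}

A Hermitian metric $K$ on a flat bundle $(E,D)$ gives a unique splitting $D=\partial+\dol+\theta+\tb$. Here $\partial+\dol$ is a unitary connection split by type, $\theta$ is an $\End E$-valued $(1,0)$-form, and $\tb$ is its adjoint. Put
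\[
D'=\partial+\tb,\qquad D''=\dol+\theta .
\]
The metric is \emph{pluriharmonic} if $(D')^2=(D'')^2=0$. Then $D'$ and $D''$ anticommute. Sorting these identities by type shows that $\theta$ and $\tb$ are killed by $\partial$ and $\dol$, and that $\theta\wedge\theta=\tb\wedge\tb=0$. Hence $D\theta=\theta\wedge\tb+\tb\wedge\theta=D\tb$, and
\begin{equation}\label{closed}
D''\theta=0,\qquad D'\tb=0,\qquad D(\theta-\tb)=0 .
\end{equation}

\begin{theorem}[Corlette, Simpson]\label{CS}
A flat bundle on $X$ has a pluriharmonic metric if and only if it is semisimple. For such a metric, forms with values in the bundle satisfy
\begin{equation}\label{twotypes}
\ker D'\cap\ker D''\cap(\im D'+\im D'')=\im D'D'' .
\end{equation}
\end{theorem}

For manifolds, see \cite{C1} and \cite[Theorem 1 and \S2]{S1}. The first assertion is extended to stacks in \cite[\S9]{S2}. The second is the principle of two types. Its proof applies to $X$ unchanged: $X$ is K\"ahler (\cite{ES}, see \cite[\S2]{EF}), the K\"ahler identities are local, and the Hodge theorem holds on compact orbifolds \cite{Ba}.

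Pluriharmonic metrics, and so semisimplicity, pass to sums, tensor products, duals and pullbacks. Call a form \emph{harmonic} if $D'$ and $D''$ kill it. The right side of \eqref{twotypes} is zero in degree $1$, so
\begin{equation}\label{exactharmonic}
\text{a harmonic $1$-form that is exact for $D$, $D'$ or $D''$ is zero.}
\end{equation}
Applied to $D''s$ and to $D's$, this shows that a section $s$ satisfies $Ds=0$ if and only if $D''s=0$. In particular, flat maps between semisimple bundles commute with $D''$ and $D'$, hence with $\theta$ and $\tb$. So these four operators do not depend on $K$.

\subsection{The semisimple part of a flat connection}

\begin{definition}
A \emph{semisimple part} of a flat connection $\nabla$ on $E$ is a semisimple flat connection $D$ on $E$ such that $\eta=\nabla-D$ satisfies $D''\eta=0$ and strictly lowers some finite $D$-flat filtration of $E$.
\end{definition}

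Semisimple parts induce semisimple parts on sums, tensor products, duals and pullbacks. The condition $D''\eta=0$ means that $\nabla$ anticommutes with $D''$.

\begin{lemma}\label{acyclic}
Let $D$ be a semisimple part of $\nabla$. If a form $u$ is $\nabla$-closed and $D''$-exact, then $u=\nabla D''v$ for some $v$. In particular $u=0$ if it has degree $1$.
\end{lemma}

\begin{proof}
As $D$ is semisimple, the filtration has a $D$-flat splitting, and $D''$ respects it. The top nonzero component of $u$ is $D$-closed and $D''$-exact. By \eqref{twotypes} it equals $DD''v$, with $v$ in the same summand. Then $u-\nabla D''v=u+D''\nabla v$ satisfies the hypotheses and lies lower in the filtration. We conclude by induction.
\end{proof}

\begin{lemma}\label{part}
Every flat connection on $X$ has a unique semisimple part, and flat maps are also flat for the semisimple parts.
\end{lemma}

\begin{proof}
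Suppose that $D$ is a semisimple part of $\nabla$ and that $\nabla s=0$. Then $D''s$ is $\nabla$-closed, hence zero by Lemma \ref{acyclic}, and so $Ds=0$. Applied to $\Hom$ bundles, this proves the assertion on maps. Uniqueness is the case of the identity map.

For existence, we induct on the rank. If $\nabla$ is simple, take $D=\nabla$. Otherwise write $E$ as an extension of $E_2$ by $E_1$, both of smaller rank, with semisimple parts $D_2$ and $D_1$. In a smooth splitting, the off-diagonal term of $\nabla$ is a $\nabla$-closed $1$-form $\alpha$ with values in $\Hom(E_2,E_1)$. Lemma \ref{acyclic} gives a section $v$ with $D''\alpha=\nabla D''v=-D''\nabla v$. Changing the splitting by $v$ replaces $\alpha$ with $\alpha+\nabla v$, which is $D''$-closed. In the new splitting, $D_1\oplus D_2$ is a semisimple part.
\end{proof}

\begin{lemma}\label{harmonicpart}
Let $D$ be the semisimple part of $\nabla=D+\eta$. There is a unique harmonic form $\eta_H$ on $(\End E,D)$ such that $\eta-\eta_H$ is $D''$-exact. If $\eta_H=0$, then $\nabla=D$.
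\end{lemma}

\begin{proof}
By \eqref{twotypes}, $D'\eta=D'D''s$ for some section $s$. Take $\eta_H=\eta-D''s$. Uniqueness follows from \eqref{exactharmonic}. Now consider the flat bundle $\Hom((E,D),(E,\nabla))$, whose semisimple part is $(\End E,D)$. In it, $\eta$ is the covariant derivative of $\id_E$, so it is closed. If $\eta_H=0$ it is also $D''$-exact, hence zero by Lemma \ref{acyclic}.
\end{proof}

\section{Proof of existence and uniqueness}\label{secproof}

Harmonic forms are closed. So Theorem \ref{rigidity}(b) and \eqref{exactharmonic} give the following.

\begin{corollary}\label{vanishing}
On a functor with semisimple blocks, every compatible family of harmonic $1$-forms is zero.
\end{corollary}

We now prove Theorem \ref{main}. Fix a $\Q$-linear map $\pi:\C\to\Q$ with $\pi(1)=1$.

\subsection{Semisimplicity}

On each block write $\nabla=D+\eta$, with $D$ the semisimple part. By Lemma \ref{part}, the structure isomorphisms are $D$-flat. So the same bundles and isomorphisms, with the connections $D$, form a functor with semisimple blocks. The family $\eta$ is compatible, and by the uniqueness in Lemma \ref{harmonicpart} so is $\eta_H$. Corollary \ref{vanishing} gives $\eta_H=0$. Thus $\nabla=D$ is semisimple.

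\subsection{Existence}

Choose a pluriharmonic metric $K$ on each block. These metrics need not respect gluing. The structure isomorphisms still commute with $D'$, $D''$, $\theta$ and $\tb$, because they are flat. By \eqref{closed} and Theorem \ref{rigidity}(b), there is a compatible family $N$ with
\begin{equation}\label{primitive}
\nabla N=\theta-\tb .
\end{equation}
Rewrite this as $D''N-\theta=-(D'N+\tb)$. By \eqref{closed}, the left side is $D''$-closed and the right side is $D'$-closed. So this is a compatible family of harmonic $1$-forms, and it vanishes by Corollary \ref{vanishing}. Separating types, we get
\begin{equation}\label{grading}
\partial N=\dol N=0,\qquad[N,\theta]=-\theta,\qquad[N,\tb]=\tb .
\end{equation}

On each block $E$, the endomorphism $N$ is thus parallel for $\partial+\dol$. Its eigenvalues are constant, and its generalized eigenspaces are parallel subbundles. Let $E^p$ be the sum of those whose eigenvalue $c$ has $\pi(c)=p$. By \eqref{grading}, $\theta$ lowers $p$ by $1$ and $\tb$ raises it by $1$. This is transversality.

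To polarize, write $u^p$ for the component of $u$ in $E^p$ and set
\[
h(u,v)=\sum_p(-1)^{\lfloor p\rfloor}K(u^p,v^p).
\]
The $E^p$ are $h$-orthogonal, and $h$ is definite on them with the required signs. The form $h$ is parallel for $\partial+\dol$, since $K$ and the projections are. Moreover $h(\theta u,v)+h(u,\tb v)=0$. Indeed, for $u\in E^p$ and $v\in E^{p-1}$ the two terms are $K(\theta u,v)$ with opposite signs, and for other pairs of degrees both vanish. Hence $h$ is $\nabla$-flat.

Given a weight function $w$, assign to $E^p$ the bidegree $(p,w-p)$. Generalized eigenvalues of $N$ add in tensor products and change sign in duals, and $\pi$ is additive. Since $N$ and $w$ are compatible families, the structure isomorphisms preserve bidegrees. We have built a complex Hodge structure with weight function $w$.

\subsection{Uniqueness}

Take any complex Hodge structure on $\V$, and let $N$ be multiplication by $p$ on $E^p$. This is a compatible family, and we claim that it satisfies \eqref{primitive}. By transversality $\nabla=\partial+\dol+\theta+\tb$, where $\partial+\dol$ preserves $p$, the $(1,0)$-form $\theta$ lowers it by $1$, and the $(0,1)$-form $\tb$ raises it by $1$. Change the signs of a polarization on the $E^p$ to get a positive metric. For this metric $\partial+\dol$ is unitary and $\tb$ is adjoint to $\theta$. Sorting $\nabla^2=0$ by type and by the change in $p$ shows that the metric is pluriharmonic. So $\theta$ and $\tb$ are the forms of Section \ref{secharmonic}, which depend only on $\nabla$. Now \eqref{grading} is clear, and it gives \eqref{primitive}.

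Let two complex Hodge structures have such operators $N_1,N_2$ and weight functions $w_1,w_2$. By the claim, $N_1-N_2$ is flat. Theorem \ref{rigidity}(a) gives $\delta,\delta':\Lambda\to\C$, vanishing at $0$, with
\[
N_1-N_2=[\delta],\qquad (w_1-N_1)-(w_2-N_2)=[\delta'] .
\]
So the two decompositions have the same summands, and their bidegrees differ by $([\delta],[\delta'])$. These scalars are rational on every nonzero block, so they do not change when $\delta,\delta'$ are replaced with $\pi\circ\delta,\pi\circ\delta'$. The two structures therefore differ by a shift. \qed

\end{document}
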